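\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\bB}{\mathcal{B}}
\newcommand{\nN}{\mathcal{N}}
\newcommand{\yY}{\mathcal{Y}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Hb}{\overline{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\kos}{/\!\!/}

\title{A direct proof of split-generation for Hamiltonian $G$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a compact Lie group and $k$ a field whose characteristic is not a torsion prime of $H^*(G;\ZZ)$. Evans and Lekili proved that a free Lagrangian $G$-orbit in a closed monotone symplectic manifold split-generates every local summand of the Fukaya category in which it is non-zero, as a special case of a generation theorem for the diagonal. We give a short proof of both statements inside the ordinary monotone Fukaya category. It uses no wrapped Floer cohomology, no quilts and no formality theorem. Families of loops in $G$ define Hochschild cocycles, and a count of constant discs shows that coning these off makes a certain Floer module free. Poincar\'e duality does the rest.
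\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

A Lagrangian \emph{split-generates} an object of the Fukaya category if that object can be built from it using shifts, cones and direct summands. Evans and Lekili \cite{EL} showed that Hamiltonian actions of compact Lie groups supply split-generators, even when quantum cohomology is not semisimple. Their theorem applies, for instance, to every toric Fano manifold.

Their proof passes through $T^*G$. They prove that chains on $\Omega G$ form a formal algebra, and combine this with Abouzaid's description of the wrapped Fukaya category \cite{Ab1,Ab2} to write the zero-section as a Koszul twisted complex of cotangent fibres. They then extend the quilt functors of \cite{MWW} to the wrapped setting, and use the geometric composition theorem to transport this complex. The purpose of this paper is to prove the same theorem without any of these steps.

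\subsection{The main result}

Let $X$ be a closed, connected, monotone symplectic manifold with a Hamiltonian action of a compact Lie group $G$ and equivariant moment map $\mu\colon X\to\mathfrak g^*$. Suppose that $0$ is a regular value of $\mu$ and that $G$ acts freely on $\mu^{-1}(0)$. Then
\[
M=\{(x,gx)\ :\ x\in\mu^{-1}(0),\ g\in G\}\subset X^-\times X
\]
is a Lagrangian submanifold, called $\mathfrak C(G)$ in \cite{EL}. It meets the diagonal $\Delta$ in a copy $Z$ of $\mu^{-1}(0)$, and $M\cong G\times Z$. We keep the standing assumptions of \cite[Section 6]{EL}: $X$ is simply-connected, $M$ is monotone, and the brane structure on $M$ is induced from those on $G$ and $\Delta$. All we use about this structure is that it agrees with that of $\Delta$ along $Z$ (see Section \ref{sct:small}).

Fix a field $k$ of characteristic $p\geq0$. The quantum cohomology $QH(X;k)=HF(\Delta,\Delta)$ is a product of local rings, cut out by even idempotents $e_\alpha$. These define summands $\Delta_\alpha$ of $\Delta$. Through the closed-open map $CO^0$, they also define a summand $K_\alpha$ of each object $K$ of $D^\pi\fF(X;k)$, and the $K_\alpha$ make up the summand $D^\pi\fF(X;k)_\alpha$ of the category.

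\begin{thm}[Evans--Lekili]\label{thm:main}
If $p>0$, assume that $H^*(G;\ZZ)$ has no $p$-torsion.
\begin{enumerate}[(a)]
\item The Lagrangian $M$ split-generates $\Delta_\alpha$ if and only if $HF(M,\Delta_\alpha)\neq0$.
\item If $L=\mu^{-1}(0)$ is a free Lagrangian orbit and $L_\alpha\neq0$, then $L_\alpha$ split-generates $D^\pi\fF(X;k)_\alpha$.
\end{enumerate}
\end{thm}

We will deduce this from the following statement, in which $M$ denotes a general invariant Lagrangian.

\begin{thm}\label{thm:split}
Let $G$ be a compact connected Lie group satisfying the same torsion hypothesis, with a Hamiltonian action on a closed, simply-connected, monotone symplectic manifold $Y$. Let $M,K\subset Y$ be connected monotone Lagrangian branes, and suppose that $G$ preserves $M$ and acts freely on it. Assume that either
\begin{enumerate}[(i)]
\item $K$ meets $M$ cleanly in a submanifold $Z$, the action map $G\times Z\to M$ is a diffeomorphism, and the brane structures agree along $Z$; or
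\item $M$ is a single orbit.
\end{enumerate}
Then $K\cong K'\oplus K''$, where $K'$ is split-generated by $M$ and $HF(M,K'')=0$.
\end{thm}

Part (a) of Theorem \ref{thm:main} follows because $\Delta_\alpha$ is indecomposable.

The idea is already visible when $G=S^1$ and $M$ is an orbit. Modulo discs of positive area, $CF(M,M)$ has cohomology $k[\xi]/(\xi^2)$, and $CF(M,K)$ is built from copies of the trivial module $k$. The circle action gives a Hochschild cocycle $s$ with leading term $\partial/\partial\xi$. Taking the cone of $s$ replaces each copy of $k$ by the non-split extension of $k$ by $k$, which is the free module. For degree reasons, the discs of positive area cannot spoil this: the module of the cone is still built from free modules. Duality then splits the cone into a part generated by $M$ and a part orthogonal to $M$, and Fitting's lemma transfers the splitting to $K$. For general $G$ we take one cone for each exterior generator of $H^*(G;k)$.

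\subsection{Earlier work}

The use of cones on central elements which are either nilpotent or invertible comes from \cite{EL}. That finiteness and Calabi--Yau duality force a subcategory to split off is the principle behind the automatic generation theorems of Ganatra \cite{Ga} and Sanda \cite{Sa}. We need only an elementary form of it, Lemma \ref{lma:perfect}.

The Hochschild cocycle of a Hamiltonian loop appears in Seidel's book \cite[Section (10c)]{Se} and in the work of Charette and Cornea \cite{CC}. Families of loops were used in quantum cohomology by Savelyev \cite{Sav}. Closest to our geometric step is Tonkonog's calculation \cite{To} of the first-order term of this cocycle on an invariant Lagrangian; Proposition \ref{prp:cocycle} is a version of it for families. The filtration by area goes back to Oh \cite{Oh}. For toric manifolds, J.~Smith \cite{Sm1,Sm2} has given short proofs of generation using Abouzaid's criterion, which we do not use.

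The new observation is that these first-order terms alone make a Floer module free (Lemma \ref{lma:free}), so that nothing further has to be computed.

\subsection{Outline of paper}

Section \ref{sct:alg} contains the homological algebra. In Section \ref{sct:floer} we choose families of loops in $G$ and construct their Hochschild cocycles. The two theorems are proved in Section \ref{sct:ham}.

\section{Cones and splittings}\label{sct:alg}

\subsection{Conventions}

Let $Y$ be closed, simply-connected and monotone. We use the $\ZZ/2$-graded monotone Fukaya category, defined by Hamiltonian perturbations as in \cite{Se} and \cite[Section 2]{Sh}. A \emph{brane} is a closed, connected, oriented, monotone Lagrangian with a relative spin structure and a flat $k$-line bundle. Coefficients are always in $k$. We write $\mm^\ell$ for the $A_\infty$-operations, and $\pm$ for signs whose values play no role.

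The differential on $CF(K_0,K_1)$ squares to $\pm(w(K_0)-w(K_1))$, where $w$ counts discs of Maslov index two. Branes with different values of $w$ are orthogonal by definition. We need two basic properties of $D^\pi\fF(Y)$.
\begin{itemize}
\item \emph{Finiteness.} Morphism spaces are finite-dimensional in each degree.
\item \emph{Duality.} For all objects $A,B$ we have $\Hom^*(A,B)\cong\Hom^{n-*}(B,A)^\vee$, where $\dim Y=2n$.
\end{itemize}
The second is Poincar\'e duality for Floer cohomology, extended to twisted complexes and their summands by the weak proper Calabi--Yau structure of \cite[Section 2]{Sh}. That structure is defined by signed counts of discs, over any field.

To keep track of degrees, we regard $\ZZ/2$-graded objects as $\ZZ$-graded objects over $\Lambda=k[q,q^{-1}]$, with $|q|=2$. Concretely, we lift the degree of each generator to an integer, and insert in each matrix coefficient the power of $q$ which makes the operation homogeneous. This does not change the derived category.

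Fix a brane $M$ and put $\bB=CF(M,M)$. Every twisted complex $K$ gives a right $\bB$-module $\yY(K)=CF(M,K)$. We call a $\bB$-module \emph{perfect} if it is quasi-isomorphic to $\yY(A)$ for a twisted complex $A$ built from $M$. Equivalently, it is a finite iterated cone of shifts of $\bB$.

\subsection{Split objects}

\begin{dfn}
An object $K$ is \emph{$M$-split} if $K\cong K'\oplus K''$, with $K'$ split-generated by $M$ and $\Hom^*(M,K'')=0$.
\end{dfn}

By duality, there are no morphisms in either direction between objects of these two kinds. Every morphism between $M$-split objects is therefore diagonal. Hence the class of $M$-split objects is closed under shifts, cones and summands.

\begin{lma}\label{lma:perfect}
If $\yY(K)$ is perfect, then $K$ is $M$-split.
\end{lma}
\begin{proof}
Let $\yY(K)\simeq\yY(A)$, with $A$ built from $M$. The map
\[\Hom^*(A,K)\to\Hom^*(\yY(A),\yY(K))\]
is bijective: this is the Yoneda lemma when $A=M$, and it follows in general from the five lemma. So the quasi-isomorphism comes from a morphism $A\to K$, whose cone $B$ has $\Hom^*(M,B)=0$. The connecting morphism $B\to A[1]$ vanishes by duality, so $K\cong A\oplus B$.
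\end{proof}

Let $s=(s^0,s^1,\ldots)$ be a Hochschild cocycle, of even degree $-d$, on a full subcategory containing $M$. It extends to twisted complexes, and its length zero components $s_K\colon K\to K[-d]$ form a natural transformation on the derived category \cite[Sections (1d), (3m)]{Se}. For the rest of this section we assume that $s_M=0$ at chain level.

\begin{lma}\label{lma:fitting}
If $\Cone(s_K)$ is $M$-split, then so is $K$.
\end{lma}
\begin{proof}
Put $t=q^{d/2}s_K$. Since $\Hom^0(K,K)$ is finite-dimensional, Fitting's lemma gives $K=K_{\rm nil}\oplus K_{\rm inv}$, with $t$ nilpotent on the first summand and invertible on the second. By naturality, $t$ acts as zero on $\Hom^*(M,K)$. Thus $\Hom^*(M,K_{\rm inv})=0$.

Let $t_0$ be the restriction of $t$ to $K_{\rm nil}$. Then $\Cone(t_0)\cong\Cone(t)$ is $M$-split. By the octahedral axiom, so is $\Cone(t_0^j)$ for every $j\geq1$. For large $j$ this cone is $K_{\rm nil}\oplus K_{\rm nil}[1]$.
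\end{proof}

\subsection{Koszul modules}

The restriction of $s$ to $\bB$ acts naturally on all $\bB$-modules $\nN$, by the morphisms
\[
s_\nN(n,a_\ell,\ldots,a_1)=\sum_{i<j}\pm\,\mm\bigl(n,a_\ell,\ldots,a_{j+1},s(a_j,\ldots,a_{i+1}),a_i,\ldots,a_1\bigr).
\]
Define
\[
\nN\kos s=\Cone(s_\nN)[-1]=\nN\oplus\nN\eta,\qquad|\eta|=d+1.
\]
Because $s^0$ vanishes on $\bB$, the component $s^1\colon\bB\to\bB$ is a chain map, and the differential on $\nN\kos s$ preserves both summands. The product is
\begin{equation}\label{eq:product}
(n+n'\eta)\cdot a=n\cdot a+\bigl(\pm\,n'\cdot a\pm n\cdot s^1(a)\bigr)\eta .
\end{equation}

\begin{lma}\label{lma:cone}
We have $\yY(\Cone(s_K))[-1]\simeq\yY(K)\kos s$.
\end{lma}
\begin{proof}
Evaluate the cocycle equation for $s$ on $(n,a_\ell,\ldots,a_1)$, where $n\in CF(M,K)$ and $a_i\in\bB$. The terms in which $n$ is not an input of $s$, either directly or through some $\mm$, are $\yY(s_K)$ and $\pm s_{\yY(K)}$. The other terms form the differential of the pre-morphism
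\[(n,a_\ell,\ldots,a_1)\mapsto s(n,a_\ell,\ldots,a_1).\]
So $\yY(s_K)$ and $\pm s_{\yY(K)}$ are homotopic, and their cones are quasi-isomorphic.
\end{proof}

\subsection{Lifting free modules}

Fix a homogeneous $\Lambda$-basis of $\bB$ whose elements have non-negative degree. Let $\nN$ be a module with a finite homogeneous $\Lambda$-basis, and let $N\geq3$. We say that $\nN$ is \emph{$N$-positive} if the operations of $\bB$ and $\nN$ with at most $N$ inputs involve no negative powers of $q$.

In this case let $\nN^+$ be the $k[q]$-span of the basis, and define $\bB^+$ in the same way. Then $\Hb=H(\bB^+/q)$ is a graded algebra, and $\Hb(\nN)=H(\nN^+/q)$ is a graded $\Hb$-module. If the components $s^\ell$ with $\ell\leq N$ involve no negative powers of $q$ on $\bB$, then $\nN\kos s$ is again $N$-positive.

\begin{lma}\label{lma:lift}
Suppose that $\nN$ is $N$-positive and that $\Hb(\nN)$ is a free graded $\Hb$-module of rank $m\leq N-3$. Then $\nN$ is perfect.
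\end{lma}
\begin{proof}
Consider the exact sequence
\[
H^{i-2}(\nN^+)\xrightarrow{\ q\ }H^i(\nN^+)\to\Hb{}^i(\nN)\to H^{i-1}(\nN^+).
\]
Since $\nN^+$ is bounded below, induction on $i$ shows that if $\Hb(\nN)$ vanishes in degrees less than $\delta$, then so does $H(\nN^+)$. In particular, $\nN$ is acyclic when $m=0$.

If $m>0$, choose a basis element of $\Hb(\nN)$ of least degree $\delta$. Then $H^{\delta-1}(\nN^+)=0$, so this element lifts to a cocycle $e\in\nN^+$. The Yoneda morphism
\[
\bB[-\delta]\to\nN,\qquad(b,a_\ell,\ldots,a_1)\mapsto\pm\,\mm(e,b,a_\ell,\ldots,a_1),
\]
induces on $\Hb$ the inclusion of a free summand. Its cone is $(N-1)$-positive, and $\Hb$ of the cone is free of rank $m-1$. The result follows by induction on $m$.
\end{proof}

\section{Hochschild cocycles from loops in $G$}\label{sct:floer}

\subsection{Families of loops}

Write $S^1=\RR/\ZZ$. A \emph{family of loops} of dimension $d$ is a smooth map $\gamma\colon P\times S^1\to G$ with $\gamma(P\times\{0\})=\{1\}$. Here $P$ is a closed, oriented, connected and simply-connected manifold of even dimension $d$, possibly a point. Put
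\[[\gamma]=\gamma_*[P\times S^1]\in H_{d+1}(G;k).\]
The following classical fact is our only use of the torsion hypothesis.

\begin{lma}\label{lma:loops}
Let $G$ be as in Theorem \ref{thm:split}. Then $\dim H^*(G;k)=2^r$ for some $r$, and there are families of loops $\gamma_1,\ldots,\gamma_r$ whose classes $[\gamma_i]$ are linearly independent.
\end{lma}
\begin{proof}
First let $G$ be simply-connected. By Borel's theorem \cite{Bo}, $H^*(G;k)$ is an exterior algebra on generators of odd degree, say $r$ of them. The Eilenberg--Moore spectral sequence
\[\operatorname{Tor}_{H^*(G)}(k,k)\Rightarrow H^*(\Omega G)\]
is then concentrated in even total degree, so it collapses. Consequently the cohomology suspension is injective on $\operatorname{Tor}_1$, which is the $r$-dimensional space of indecomposables \cite[Chapter 8]{Mc}. The dual map $H_*(\Omega G)\to H_{*+1}(G)$ therefore has rank at least $r$.

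This dual map sends the class of a family $P\to\Omega G$ to $[\gamma]$. By Bott and Samelson \cite{BS}, $H_*(\Omega G;\ZZ)$ has a basis represented by maps from iterated $S^2$-bundles. After smoothing, $r$ of these give the required families.

In general, let $G'=[G,G]$. A maximal torus of $G$ is the product of a maximal torus of $G'$ and a torus $T^m$, and $G\cong G'\times T^m$ as a manifold. The group $\pi_1(G')$ is the torsion subgroup of $H_1(G;\ZZ)$, so its order is invertible in $k$. Hence the universal covering of $G'$ is an isomorphism on homology over $k$. Take the families coming from this cover, together with the $m$ circle factors of $T^m$.
\end{proof}

\subsection{Small perturbations}\label{sct:small}

Let $M$ and $K$ be branes with $w(M)=w(K)$, which intersect either transversely, or cleanly in a connected submanifold $Z$. In the second case the brane structures determine a flat line bundle on $Z$, which twists the local Floer cohomology (\cite[Section 8.8]{FOOO}, \cite{Sch}). We say that the structures \emph{agree along $Z$} if this bundle is trivial. When $Z$ is framed in $M$, and dually in $K$, this means that the two relative spin structures and flat line bundles induce equivalent data on $Z$.

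Choose Morse functions $f$ on $M$ and $h$ on $M\cap K$. For the pairs $(M,M)$ and $(M,K)$, use as Hamiltonians extensions of $\epsilon f$ and $\epsilon h$ whose chords are the constant chords at critical points. For polygons labelled $(M,\ldots,M)$ or $(M,\ldots,M,K)$, take the Hamiltonian term to be $\epsilon$ times a fixed consistent choice. Then perturb all data slightly to achieve regularity. We call such data \emph{small}.

The energy of a solution $u$ differs from its area $\omega(u)$ by the values of the Hamiltonians at the chords and by the integral of the curvature. The curvature vanishes on the ends and long necks of the domain. So for each $N$ there is a constant $C$ such that
\begin{equation}\label{eq:energy}
0\leq E(u)\leq\omega(u)+C\epsilon
\end{equation}
for all solutions with at most $N$ inputs. The constant depends on $N$, which is why we work with $N$-positivity.

Grade $\bB$ by the Morse index of $f$. The next lemma is the usual description of the lowest-order part of Floer theory, following Oh \cite{Oh} and Po\'zniak \cite{Po}.

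\begin{lma}\label{lma:small}
Given $N\geq3$, for sufficiently small $\epsilon$ the degrees of the generators of $\nN=CF(M,K)$ can be chosen so that:
\begin{enumerate}[(a)]
\item $\nN$ is $N$-positive, $\Hb=H^*(M)$, and $\Hb(\nN)$ is a unital $\Hb$-module;
\item if $M\cap K=Z$ is connected and the brane structures agree along $Z$, then $\Hb(\nN)$ is a shift of $H^*(Z)$, with $H^*(M)$ acting by restriction.
\end{enumerate}
\end{lma}
\begin{proof}
Let $\tau>0$ be the ratio of area to Maslov index. A disc on $M$ which contributes a power $q^j$ has Maslov index $2j$ and area $2\tau j$. By \eqref{eq:energy}, $j\geq0$ once $C\epsilon<2\tau$.

Grade $\nN$ by the Morse index of $h$, plus an integer of the correct parity on each component of $M\cap K$. Consider a polygon $u$ labelled $(M,\ldots,M,K)$, with input $x\in\nN$ and output $y$, contributing $q^j$. Then
\[
\omega(u)=2\tau j+A(x)-A(y)
\]
for a function $A$ on the set of components of $M\cap K$. Indeed, two topological strips with the same ends differ by an annulus, which can be capped off because $Y$ is simply-connected. By monotonicity, $\omega(u)-2\tau j$ thus depends only on the ends, and it is additive under concatenation.

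Changing the grading on one component by $2$ changes the corresponding value of $A$ by $\pm2\tau$. We may therefore arrange that $0\leq A<2\tau$. Since $A$ takes finitely many values, \eqref{eq:energy} gives $2\tau j>-2\tau$ for small $\epsilon$, so $j\geq0$. The same estimate applies to the disc defining the unit, and to the homotopy showing that the unit acts as the identity.

For $\bB$, and for $\nN$ in case (b), the terms with $j=0$ count solutions of area zero. These have energy $O(\epsilon)$, so they lie in a Weinstein neighbourhood of $M$. This neighbourhood can be chosen so that $K$ is the conormal bundle of $Z$. The terms with $j=0$ thus compute local Floer cohomology. For $(M,M)$ this is the ring $H^*(M)$, identified by the area zero PSS maps (see \cite{Oh,BC}). For $(M,K)$ it is $H^*(Z)$, because the strips are the gradient lines of $h$ \cite{Po,Sch}. Finally, gluing a PSS half-disc into the product shows that $a\in H^*(M)$ acts by counting strips whose boundary passes through a cycle dual to $a$. For gradient lines in $Z$, this is multiplication by $a|_Z$.
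\end{proof}

\subsection{Twisted discs}

Now suppose that $G$ has a Hamiltonian action on $Y$ which preserves $M$. Fix $m\in M$, and let $o\colon G\to M$ be the orbit map $g\mapsto gm$.

\begin{prp}\label{prp:cocycle}
Let $\gamma$ be a family of loops of dimension $d$. For sufficiently small $\epsilon$ there is a Hochschild cocycle $s$ of degree $-d$, on the full subcategory with objects $M$ and $K$, whose restriction to $\bB$ has the following properties.
\begin{enumerate}[(a)]
\item The components $s^\ell$ with $\ell\leq N$ involve no negative powers of $q$.
\item The component $s^0$ is zero.
\item The map $D\colon H^*(M)\to H^{*-d-1}(M)$ induced by $s^1$ modulo $q$ satisfies
\[
D(a)=\pm\langle a,o_*[\gamma]\rangle\cdot1\qquad\text{for }a\in H^{d+1}(M).
\]
\end{enumerate}
\end{prp}

\begin{proof}
\emph{Step 1: the cocycle of a family.} We use the domains which define the closed-open map. These are discs $S$ with one output, $\ell\geq0$ inputs and an interior marked point $z_0$.

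On each $S$, choose a map $\theta\colon S\setminus\{z_0\}\to S^1$ which winds once around $z_0$, is constant on each strip-like end, and is zero on the output end. Any two such maps differ by a real-valued function vanishing on the output end, so the set of choices is convex. We can therefore choose $\theta$ consistently with gluing, extending it by constants over components which do not contain $z_0$.

For $x\in P$, form a Hamiltonian fibration over $S$ with fibre $Y$. It has a trivialisation with fibre coordinate $v$ over $S\setminus\{z_0\}$, and one with fibre coordinate $u$ near $z_0$, related by
\begin{equation}\label{eq:gauge}
v=\gamma(x,\theta)\,u .
\end{equation}
Impose the usual boundary conditions and Floer data in the coordinate $v$. Choose generic consistent perturbation data on the fibration, depending on $x$. Let $\sigma_\gamma$ count the rigid triples consisting of a point $x$, a domain $S$ and a pseudoholomorphic section.

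The analysis is that of the closed-open map \cite[Section 2]{Sh}. Monotonicity bounds the energy in terms of the index. A sphere or disc bubble lies in a fibre and lowers the index of the principal component by at least two, so no bubbles occur in moduli spaces of dimension at most one. The brane structures orient the moduli spaces as usual; a background class, if present, extends over the family of fibrations because $Y$ and $P$ are simply-connected. As $P$ is closed, the one-dimensional spaces have only the usual ends, given by strip-breaking and degeneration of $S$. So $\sigma_\gamma$ is a Hochschild cocycle. It is even, and we assign it degree $-d$.

\emph{Step 2: discs with boundary on $M$.} Suppose that all the boundary labels are $M$. Use \eqref{eq:gauge} to extend the coordinate $u$ over the whole of $S$. Because $M$ is invariant, sections become ordinary maps $u\colon(S,\partial S)\to(Y,M)$. At an input, the Floer datum is now the pullback of the standard one by the constant element $\gamma(x,\theta)\in G$, so it is still small.

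We choose the perturbation data on these domains to be small in the coordinate $u$. For $\ell=0$, we choose them in this coordinate to be independent of both $x$ and $\gamma$.

The domains and the point $x$ contribute $\ell+d$ parameters. By the index formula, a solution therefore contributes $q^j$ to $\sigma^\ell_\gamma$, where $2j$ is the Maslov index of $u$. The estimate \eqref{eq:energy} applies to $u$, and gives $j\geq0$ for $\ell\leq N$.

If $j=0$, then $u$ stays near $M$, so its boundary is contractible in $M$. The weight of the section is then a fixed constant $c\in k^\times$ times the ordinary weight of $u$. This constant is the holonomy of the flat line bundle around the loop $\gamma(x,\cdot)m$, multiplied by the sign which compares the spin structure along this loop with the framing given by the action (compare \cite[Section 2.1]{To}). It is independent of $x$ because $P$ is connected.

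Let $\sigma_1$ be the cocycle of the constant family $P\times S^1\to\{1\}$, and set
\[
s=c^{-1}\sigma_\gamma-\sigma_1 .
\]
Property (a) has been proved. The element $s^0$ has degree $-d\leq0$, and the generators of $\bB$ have non-negative degree, so only solutions with $j=0$ can contribute to it. These cancel, by our choice of data for $\ell=0$. This proves (b).

\emph{Step 3: the first-order term.} For $\ell=1$ the compactified space of domains is an interval $I$. Each endpoint is a triangle with the $\ell=0$ disc attached to one of its two inputs. The value $\theta_{\rm in}$ of $\theta$ on the input end is zero near $\partial I$. It makes one full turn as we traverse $I$, because $\theta$ winds once around $z_0$.

In the coordinate $u$ we have a family of continuation equations over $P\times I$, from the pullback of the standard Floer datum by $\gamma(x,\theta_{\rm in})$ to the standard datum. Near $P\times\partial I$ these equations are obtained by gluing the same pieces for $\gamma$ as for the constant family. We may thus take the two families to coincide there, and their contributions to $s^1$ cancel.

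The remaining parts of the two families fit together over the closed manifold $Q=P\times S^1$. So, modulo $q$, the map $s^1$ counts area zero solutions of a family of small continuation equations over $Q$. The input datum is twisted by a map $g\colon Q\to G$ with $g_*[Q]=\pm[\gamma]$.

To evaluate this count on cohomology, glue PSS half-discs to both ends, pulling back the one at the input by $g$. We obtain a family over $Q$ of equations on a closed disc with two boundary marked points. Now deform the Hamiltonian term to zero. An estimate of the form \eqref{eq:energy} holds throughout, so there are no solutions of negative area. Hence solutions of area zero cannot bubble, and the induced map on cohomology does not change.

At the end of the deformation, the solutions of area zero are the constant discs $u\equiv m'\in M$, and these are regular. Over $\zeta\in Q$, such a disc evaluates to $m'$ at the output and to $g(\zeta)m'$ at the input. For $a\in H^{d+1}(M)$, we find $D(a)\in H^0(M)$ by fixing $m'=m$ and counting those $\zeta$ for which $g(\zeta)m$ lies on a cycle dual to $a$. This number is $\pm\langle a,o_*[\gamma]\rangle$.
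\end{proof}

\section{Hamiltonian group actions}\label{sct:ham}

\subsection{The splitting theorem}

We work in the situation of Theorem \ref{thm:split}. We may assume that $w(M)=w(K)$, as otherwise there is nothing to prove. In case (i), choose $m\in Z$. In case (ii), make $K$ transverse to $M$ by a Hamiltonian isotopy, choose any $m\in M$, and put $Z=\{m\}$. In both cases $M=G\times Z$, so
\[
\Hb=H^*(G)\otimes H^*(Z).
\]

Let $N$ be three more than the number of critical points of $h$. Take families $\gamma_1,\ldots,\gamma_r$ as in Lemma \ref{lma:loops}, of dimensions $d_1,\ldots,d_r$, and then take $\epsilon$ small. Proposition \ref{prp:cocycle} gives cocycles $s_i$ and maps $D_i$. The module
\[
\nN_r=CF(M,K)\kos s_1\kos\cdots\kos s_r
\]
is $N$-positive.

\begin{lma}\label{lma:free}
The $\Hb$-module $\Hb(\nN_r)$ is free of rank at most $N-3$.
\end{lma}
\begin{proof}
Put $V=\Hb(CF(M,K))$. Applying \eqref{eq:product} repeatedly, we see that $\Hb(\nN_r)$ is
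\begin{equation}\label{eq:T}
T(V)=\bigoplus_{I\subset\{1,\ldots,r\}}V\eta_I,\qquad
(n\eta_I)\cdot a=\sum_{J\cap I=\emptyset}\pm\,(n\cdot D_Ja)\,\eta_{I\cup J},
\end{equation}
where $D_J$ is the ordered composite of the $D_j$ with $j\in J$.

The module $V$ has a filtration whose quotients are shifts of $H^*(Z)$. In case (i), this is Lemma \ref{lma:small}(b). In case (ii), $H^*(Z)=k$ and we filter $V$ by degree. The number of quotients is at most $\dim V\leq N-3$. By \eqref{eq:T}, the filtration of $V$ induces one of $T(V)$, with quotients $T(H^*(Z))$ up to shift. Extensions of free modules are free, so it suffices to show that $T(H^*(Z))$ is free of rank one. Its dimension is $2^r\dim H^*(Z)=\dim\Hb$, so we need only show that it is generated by $e=1\cdot\eta_\emptyset$.

Choose $\xi_j\in H^{d_j+1}(G)$ with $\langle\xi_j,[\gamma_i]\rangle=\delta_{ij}$. As classes on $M$, these satisfy $\xi_j|_Z=0$. The class $D_i\xi_j$ has degree $d_j-d_i$. If this degree is negative, the class vanishes. If it is zero, the class equals $\pm\delta_{ij}$, by Proposition \ref{prp:cocycle}(c).

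Give $n\eta_I$ the weight $(|I|,\deg n)$, and order weights lexicographically. For homogeneous $n,z\in H^*(Z)$ and $j\notin I$, formula \eqref{eq:T} gives
\begin{align*}
(n\eta_I)\cdot\xi_j&=\pm\,n\,\eta_{I\cup\{j\}}+\text{terms of higher weight},\\
(n\eta_I)\cdot z&=\pm\,nz\,\eta_I+\text{terms of higher weight}.
\end{align*}
Moreover, on all elements, multiplication by $\xi_j$ raises weight by at least $(1,0)$, and multiplication by $z$ raises it by at least $(0,\deg z)$. Hence, for each $J=\{j_1<\cdots<j_l\}$,
\[
e\cdot\xi_{j_1}\cdots\xi_{j_l}\,z=\pm\,z\,\eta_J+\text{terms of higher weight}.
\]
By descending induction on weight, these elements span $T(H^*(Z))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:split}]
Put $K_0=K$ and $K_i=\Cone\bigl((s_i)_{K_{i-1}}\bigr)[-1]$. By Lemma \ref{lma:cone}, $\yY(K_r)\simeq\nN_r$. This module is perfect by Lemmas \ref{lma:free} and \ref{lma:lift}, so $K_r$ is $M$-split by Lemma \ref{lma:perfect}. Lemma \ref{lma:fitting} shows in turn that $K_{r-1},\ldots,K_0$ are $M$-split.
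\end{proof}

\subsection{Generation}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
If $M$ split-generates $\Delta_\alpha$, then $HF(M,\Delta_\alpha)\neq0$, since $\Delta_\alpha\neq0$.

Conversely, suppose that $HF(M,\Delta_\alpha)\neq0$. The level set $\mu^{-1}(0)$ is connected \cite{Ki}, so the components of $M$ correspond to those of $G$. Since the action is free, only the component corresponding to the identity meets $\Delta$. We may therefore assume that $G$ is connected.

Let $G$ act on $Y=X^-\times X$ through the second factor. It preserves $M$ and acts freely on it. A tangent vector to $M$ at $(x,x)$ has the form $(t,t+\beta_x)$, where $t$ is tangent to $\mu^{-1}(0)$ and $\beta\in\mathfrak g$. It is tangent to $\Delta$ only when $\beta=0$. So $M$ meets $\Delta$ cleanly in $Z$, and $G\times Z\to M$ is a diffeomorphism.

By Theorem \ref{thm:split}(i), $\Delta$ is $M$-split, and hence so is its summand $\Delta_\alpha$. The ring $\Hom^0(\Delta_\alpha,\Delta_\alpha)=e_\alpha QH^{\rm ev}(X;k)$ is local, so $\Delta_\alpha$ is indecomposable. It is not orthogonal to $M$, and it is therefore split-generated by $M$.
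\end{proof}

For part (b) we use the standard cohomological identifications
\begin{equation}\label{eq:fold}
\begin{aligned}
HF(L\times L,K\times K)&\cong H\bigl(CF(K,L)\otimes CF(L,K)\bigr),\\
HF(\Delta,K\times K)&\cong HF(K,K),
\end{aligned}
\end{equation}
for branes $K,L\subset X$. The first is the K\"unneth formula. The second comes from unfolding a strip along its boundary on $\Delta$. For $\pi\in HF(K,K)$, the element $1\otimes\pi$ acts on the right-hand sides by composition with $\pi$, on the second tensor factor in the first line. In the second line, $e_\alpha\in HF(\Delta,\Delta)$ acts by $CO^0(e_\alpha)$.

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Here $M=L\times L$, and $G\cong L$ is connected. The product brane structure agrees with that of $\Delta$ along $Z$, because the local Floer cohomology unfolds to that of $(L,L)$. By \eqref{eq:fold},
\[HF(\Delta_\alpha,L\times L)=HF(L_\alpha,L_\alpha)\neq0.\]
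So $L\times L$ split-generates $\Delta_\alpha$, by duality and part (a).

Let $K\subset X$ be any brane. Theorem \ref{thm:split}(ii) gives $K\cong K'\oplus K''$, with $K'$ split-generated by $L$ and $K''$ orthogonal to $L$. Let $\pi\in HF^0(K,K)$ be the projection onto $K''$.

The idempotent $1\otimes\pi$ acts as zero on $HF(L\times L,K\times K)$. When $w(K)=w(L)$, this holds because $\Hom^*(L,K'')=0$. Otherwise the differential on $CF(L,K)$ squares to a non-zero scalar, so this factor in \eqref{eq:fold} is contractible and the whole group vanishes.

The summand of $K\times K$ cut out by $1\otimes\pi$ is thus orthogonal to $L\times L$, and hence to $\Delta_\alpha$. By the second line of \eqref{eq:fold}, this gives $\pi\cdot CO^0(e_\alpha)=0$, that is, $K''_\alpha=0$. Therefore $K_\alpha=K'_\alpha$ is split-generated by $L_\alpha$. Since $K$ was arbitrary, $L_\alpha$ split-generates $D^\pi\fF(X;k)_\alpha$.
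\end{proof}

\begin{rmk}
The argument never identifies the cocycles $s_i$ with particular classes in quantum cohomology, and it never identifies the iterated cone $K_r$ with a Lagrangian. This is why the functor from the wrapped category of $T^*G$ constructed in \cite{EL} is not needed.
\end{rmk}

\end{document}
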